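\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\def\B{\mathbf{B}}
\def\T{\mathbf{T}}
\def\IT{\mathbf{IT}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\Fr{\operatorname{Fr}}
\def\Col{\mathit{Col}}
\def\p{\mathfrak{p}}
\def\Remark{\noindent\emph{Remark}. }

\begin{document}
\title{The Existence Theorems of Constructive Tarski Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Beeson showed that points proved to exist in intuitionistic Tarski geometry are given by a single ruler and compass construction, without case distinctions, and so depend continuously on the data. We determine exactly which classical existence theorems, with hypothesis and conclusion free of $\exists$ and $\lor$, are provable in that theory. Continuity is not enough. A theorem is provable if and only if it has a solution by cases, on an open domain, that is continuous and is locally a root of a monic polynomial with analytic coefficients. The second condition fails for Euclid~I.3 when null segments are allowed. We show that this one proposition is all that is missing: when it is added as an axiom, a theorem is provable if and only if it has a continuous solution by cases on an open domain. Finally, constructive provability is decidable for quantifier-free problems whose solution sets are finite, and undecidable for classically provable ones whose solution sets have dimension at most one.
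\end{abstract}

\section{Introduction}

A classical solution of a construction problem may begin by asking which of several positions the given points are in, and then give a different construction for each. Constructive geometry does not allow the question to be asked. It requires a \emph{uniform} construction, one sequence of steps that is legal in every position.

Beeson \cite{tarski}, continuing \cite{kobe}, made this precise with an intuitionistic version of Tarski's geometry, which we call $\IT$. He proved that from a proof of
\[ P(x)\to\exists y\,\phi(x,y), \]
with $P$ negative, one can extract a uniform construction of $y$. In the other direction, the double-negation interpretation imports a classical theorem with negative $\phi$, provided that a uniform construction is already in hand. These results do not say when there is one. The uniform constructions of \cite{tarski,bsl}, for perpendiculars, rotations, sums and so on, were found individually.

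One necessary condition is stressed throughout \cite{tarski}: the constructed points must depend continuously on the given ones. It is natural to hope that this is also sufficient, so that whenever the cases of a classical solution fit together continuously, the case distinction can be removed. In this paper we show that this is false for $\IT$, find the correct condition, and show how to make it true.

The counterexample is Euclid~I.3, which cuts off from a segment a part equal to a segment that is no longer, if both segments are allowed to be null. The required point is unique and continuous in the data. But it has poles at \emph{complex} positions of the data arbitrarily near a real one, and we shall see that uniform constructions never do. Call a function \emph{algebroid} if it is locally a root of a monic polynomial with analytic coefficients. Our main result, Theorem~\ref{main}, says the following for all negative $P$ and $\phi$.
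\begin{itemize}
\item $\IT$ proves the theorem if and only if it has a classical solution, on an open domain, that is continuous and algebroid.
\item $\IT$ plus this form of Euclid~I.3 proves it if and only if it has a classical solution, on an open domain, that is continuous.
\item The version of $\IT$ with total Skolem functions proves it if and only if it has a classical solution at all.
\end{itemize}
The added axiom is equivalent to the stability of the relation $\le$ between segments. So one further stability axiom makes constructive provability coincide with continuous solvability.

We also give an effective test for whether a given function, on an arbitrary semialgebraic domain, is a uniform construction (Theorem~\ref{criterion}). It yields a decision procedure for problems with finitely many solutions. As soon as the solutions may form a curve, no decision procedure exists (Theorems~\ref{decidable} and~\ref{undecidable}).

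Besides Beeson's work, the closest results we know belong to real algebra. Gonz\'alez-Vega, Lombardi and Mah\'e \cite{glm} described the continuous functions on $\R^n$ that are integral over the polynomial ring, using $\sup$, $\inf$ and ``virtual roots'' of polynomials of all degrees. Pasting functions by means of the \L ojasiewicz inequality is a familiar idea in that subject. Our setting differs in that only square roots are available, division is allowed, and the domain is arbitrary. Roots of some kind are needed, since the Pierce--Birkhoff conjecture is false \cite{llr}. The bounded division that we call $\Fr$ is used by Lombardi and Mahboubi \cite{lm} in their theories of real algebra without sign tests. For the classical relation between existence theorems and constructions, see Burgess \cite{burgess}. Our metatheory is classical.

\section{The axioms}

The variables range over points. The primitive relations are equality, strict betweenness $\B(a,b,c)$, and congruence $ab=cd$. A formula is \emph{negative} if it contains neither $\exists$ nor $\lor$. Non-strict betweenness $\T$ and collinearity $\Col$ abbreviate negative quantifier-free formulas.

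\subsection{Intuitionistic Tarski geometry}
The theory $\IT$ of \cite[\S4.2]{tarski} has intuitionistic logic. Its axioms are negative, and include $\neg\neg A\to A$ for atomic $A$, except for the following five.\footnote{References to \cite{tarski} use the numbering of the arXiv version. We have corrected evident misprints in its statements of (E2) and (E4).}
\begin{align*}
\text{(E0)}\quad&\exists a,b,c\ \neg\Col(a,b,c)\\
\text{(E1)}\quad&a\ne b\to\exists x\,(\T(a,b,x)\land bx=cd)\\
\text{(E2)}\quad&\B(a,p,c)\land\B(b,q,c)\land\neg\Col(a,b,c)\to\exists x\,(\B(p,x,b)\land\B(q,x,a))\\
\text{(E3)}\quad&\neg\Col(a,b,c)\to\exists x\,(ax=bx\land ax=cx)\\
\text{(E4)}\quad&u\ne v\land\Col(u,v,p)\land\T(a,p,b)\to\exists y,z\,\big(\Col(u,v,y)\land\Col(u,v,z)\\
&\qquad{}\land ay=ab\land az=ab\land\T(y,p,z)\land(p\ne b\to y\ne z)\big)
\end{align*}
With classical logic, the models of these axioms are exactly the planes $F^2$ over Euclidean fields, that is, ordered fields in which positive elements are squares \cite[Theorems 7.2 and 10.7]{tarski}. We call them simply \emph{planes}. Each axiom implies its own double-negation interpretation, so the completeness theorem gives:
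\begin{equation}\label{neg}
\text{\emph{A negative formula that holds in all planes is provable in $\IT$.}}
\end{equation}

\subsection{Two variants}
The theory $\IT^+$ is $\IT$ together with
\[ \text{(I.3)}\qquad \T(p,q,r)\land pr=ab\to\exists x\,(\T(a,x,b)\land ax=pq). \]
We do not assume $a\neq b$. Classically this is a theorem, essentially Satz~4.5 of \cite{sst}.

The theory $\IT^{\rm sk}$ is the quantifier-free theory of \cite[\S7]{tarski}, in which the points in (E0)--(E4) are named by constants and everywhere defined function symbols.

\section{Proofs and terms}

\subsection{Problems and their solutions}
A \emph{term} is built from variables and rational numbers by $+$, $-$, $\times$, reciprocal and square root. It is \emph{defined} at a point of $F^n$ if its evaluation there never inverts zero or takes the root of a negative number. An \emph{extended term} may also use $\Fr(u,v)$. This is defined when $0\le u\le v$, and its value is $u^2/v$, or $0$ if $v=0$. It is continuous on its domain, since $0\le\Fr(u,v)\le u$.

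\emph{Definable} means semialgebraic over $\Q$. If $D\subseteq\R^n$ is definable, $D(F)$ is the set of points of $F^n$ that satisfy a definition of $D$ in the real closure of $F$. By Tarski's transfer principle, a term defined throughout $D$ is defined throughout $D(F)$, and terms that agree on $D$ agree on $D(F)$.

\begin{Definition}
For definable $D$, let $U(D)$ be the ring of functions on $D$ given by a term defined throughout $D$. Define $U^+(D)$ in the same way from extended terms. A function $f$ on $D$ is \emph{piecewise constructible} if $D$ is a finite union of definable sets $S$ with $f|_S\in U(S)$.
\end{Definition}

We apply these notions to maps one coordinate at a time. A piecewise constructible $f$ has a well-defined value in $F$ at each point of $D(F)$.

\begin{Definition}
A \emph{problem} is a formula $P(x)\to\exists y\,\phi(x,y)$, where $P$ and $\phi$ are negative and $x$, $y$ are lists of $n$ and $m$ point variables. A \emph{solution} is a piecewise constructible map $f:D\to\R^{2m}$, with $D\subseteq\R^{2n}$ definable, such that whenever $F^2\models P(a)$ we have $a\in D(F)$ and $F^2\models\phi(a,f(a))$.
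\end{Definition}

Suppose $P$ and $\phi$ are quantifier-free. Then by transfer it suffices to check this condition for $F=\R$. By Herbrand's theorem \cite[Theorem 13.3]{tarski}, such a problem has a solution exactly when it is classically provable.

\subsection{Arithmetic without case distinctions}
A \emph{script} is a finite sequence of applications of the existential axioms, each to points given or introduced earlier. It is \emph{legal} for given points in a plane if the hypothesis of each step holds, whatever witnesses were chosen before. Suppose that, in every plane, a script is legal whenever $P$ holds, and its output then satisfies $\phi$. Applying (\ref{neg}) at each step and at the end, we see that the problem is provable.

Uniform arithmetic is developed in \cite{bsl}. We include a short version in order to display the hypothesis of every step.

\begin{Lemma}\label{arith}
There is a script which, from three non-collinear points, constructs a \emph{frame}: points $o,e,e'$ with coordinates $(0,0),(1,0),(0,1)$ in some Cartesian system. For any list $t$ of terms there is a script which, from a frame and points $x$, constructs the points with coordinates $t(x)$, and is legal whenever $t$ is defined at the coordinates of $x$. With \textup{(I.3)}, the same holds for extended terms.
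\end{Lemma}

\begin{proof}
Let $o,e,c$ be non-collinear. Extend $oc$ by $oe$ to $c'$, let $z$ be the circumcenter of $o,e,c'$, and extend $ez$ by $ez$ to $d$. The chord $oe$ is shorter than $oc'$, so it is not a diameter. Hence $d\ne o$ and $od\perp oe$. Extend $do$ by $oe$ to $e'$. This gives a frame. Identify the number $s$ with the point $(s,0)$.

\emph{Sums.} Extension gives $(-1,0)$ and $(0,-1)$. Given $s$, extend the segment from $0$ to $-1$ by $os$, to get $m=-1-|s|$. Since $m<s$, we can extend the segment from $m$ to $s$ by any segment $cd$, and get $s+|cd|$. The same works in the other direction and on the other axis. Also $s=|s-m|-|m|$ is a difference of two positive distances. So we can add and subtract, turn distances into numbers, and move numbers between the axes.

\emph{Points.} The point $(s,t)$ is the circumcenter of the three non-collinear points $(s\pm\sqrt{1+s^2},0)$ and $(0,t+\sqrt{1+t^2})$. The two roots are the distances from $e'$ to $s$ and to $t$.

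\emph{Circles.} Let $z\ne o$ and $r\ge|oz|$. Extend $zo$ by $r-|oz|$ to $b$. Then (E4), with $p=o$, intersects the vertical axis with the circle of center $z$ and radius $r$. It gives both intersection points if $r>|oz|$.

\emph{Products.} Let $a>b>0$ and $c>0$. The circle through $(a,0)$, $(-b,0)$, $(0,-c)$ has $o$ strictly inside, and its center is not $o$. It meets the vertical axis at heights $-c$ and $ab/c$. Adding the two heights and $c$ gives $ab/c$. The identity $ab/c=(a+2b)b/c-(2b)b/c$ removes the restriction $a>b$. Every number is a difference of positive numbers, so we obtain all products. For $s\ne0$ we obtain $1/s=s\cdot(1/s^2)$.

\emph{Roots.} For $s\ge0$, define $r$ and $c$ by $r+c=s+1$ and $r-c=s/(s+1)$. Then $r\ge c>0$. The circle of center $(-c,0)$ and radius $r$ meets the vertical axis at distance $\sqrt s$ from $o$.

\emph{Coordinates.} The abscissa of $x$ is $(|xo|^2-|xe|^2+1)/2$, and similarly for the ordinate.

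Finally, let $0\le u\le v$. Apply (I.3) with $(p,q,r)=(0,u,v)$, $a=o$ and $b=(u,\sqrt{v^2-u^2})$. The resulting point has abscissa $\Fr(u,v)$.
\end{proof}

\subsection{Provability and terms}
The next lemma is Beeson's pair of metatheorems in the form we need. We prove it with a Kripke model, by Smory\'nski's device of adding a root \cite{smorynski}, since we must know that the extracted terms are defined.

\begin{Lemma}\label{logic}
A problem is provable in $\IT$ if and only if it has a solution in $U(D)$ for some $D$. The same holds for $\IT^+$ and $U^+(D)$.
\end{Lemma}

\begin{proof}
Given such a solution, construct a frame by (E0) and run the script of Lemma~\ref{arith}. Similarities are automorphisms of a plane, so $P$ holds of the coordinates of $x$ in this frame. Hence the script is legal and its output satisfies $\phi$.

Conversely, suppose the problem is provable. If $P$ holds nowhere, take $D=\emptyset$. Otherwise form a Kripke model with a root and, above it, one leaf for each pair $(F,a)$ with $F$ countable and $F^2\models P(a)$. That leaf carries the plane $F^2$. A point of the root is a pair of terms in $2n$ variables, defined at $a$ for every leaf $(F,a)$. It is sent to a leaf by evaluation. An atomic formula, including an equation, is forced at the root when it holds at every leaf.

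By induction, every negative formula is forced at the root exactly when it holds at every leaf. For $\to$ and $\forall$, the extra condition at the root follows from the conditions at the leaves by the induction hypothesis. So the negative axioms are forced.

Each existential axiom has witnesses given by terms that are defined wherever its hypothesis holds. Use constants for (E0), $b+(b-a)|cd|/|ab|$ for (E1), Cramer's rule for (E2) and (E3), and the quadratic formula for (E4). So these axioms are forced as well.

For $\IT^+$, use extended terms. Put $u=|pq|$ and $v=|ab|$, and let $w$ be a coordinate of $b-a$. The corresponding coordinate of $x-a$ in (I.3) is
\[ \Fr(|u+w|/2,\,v)-\Fr(|u-w|/2,\,v), \]
which equals $uw/v$ when $v\neq0$.

The root forces $P(x)$, where $x$ is the list of variables. So it forces $\phi(x,t)$ for some list of terms $t$. Let $D$ be the set where $t$ is defined. Then $t$ is a solution for countable $F$, and hence for all $F$ by the L\"owenheim--Skolem theorem.
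\end{proof}

\section{Removing case distinctions}

\subsection{Tools from real algebraic geometry}
We use the following standard facts.
\begin{itemize}
\item[(a)] A closed definable set is a finite union of sets $\{p_1\ge0,\dots,p_k\ge0\}$ with $p_i\in\Q[x]$ \cite[\S2.4]{pd}.
\item[(b)] If $g,h$ are continuous semialgebraic functions on a locally closed set, and $g$ vanishes wherever $h$ does, then $g^N=kh$ for some $N\geq 1$ and some continuous semialgebraic $k$. On a closed set, such a $k$ is bounded by a polynomial \cite[2.6.6 and 2.6.2]{bcr}.
\item[(c)] Given finitely many definable functions on $D$, one can compute a finite partition of $D$ into definable connected analytic submanifolds on which they are analytic and of constant sign. For nonempty definable $S$, the closure of $\bar S\setminus S$ has smaller dimension than $S$ \cite{bcr,bpr}.
\end{itemize}

A \emph{radical polynomial} is a function built from $\Q[x]$ by ring operations and $g\mapsto\sqrt{|g|}$. These functions belong to $U(\R^n)$ and are closed under $|\cdot|$, $\max$ and $\min$. For definable $Y$, apply (a) to $\bar Y$ and put
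\[ d_Y=\prod_j\sum_i\max(-p_{ji},0). \]
This is a non-negative radical polynomial with zero set $\bar Y$.

\begin{Lemma}\label{normal}
Every $f\in U(D)$ has the form $u/v$, where $u,v$ are radical polynomials, $v\ge0$, and $v>0$ on $D$. Hence $f$ extends to a member of $U(D')$ for some open $D'\supseteq D$, and also for every definable $D'$ in which $D$ is closed. The same holds for $U^+$, with $u,v\in U^+(\R^n)$.
\end{Lemma}

\begin{proof}
Use induction on terms, with the identities $1/(u/v)=uv/u^2$ and $\sqrt{u/v}=\sqrt{|uv|}/v$, and
\[ \Fr(u_1/v,\,u_2/v)=\Fr\big(\min(|u_1|,|u_2|),|u_2|\big)/v. \]
The two extensions are $u/v$ on $\{v>0\}$, and $u/(v+d_D)$.
\end{proof}

\begin{Lemma}\label{loj}
Let $g,h$ be continuous definable functions on a locally closed $D$, with $h\ge0$ and $g=0$ wherever $h=0$. Then $|g|\le(qh)^{1/N}$ for some positive $q\in U(D)$ and some power $N$ of $2$.
\end{Lemma}

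\begin{proof}
By (b), $g^N=kh$. After multiplying by a power of $g$, we may assume $N$ is a power of $2$. Let $d=d_{\bar D\setminus D}$. The map $x\mapsto(x,1/d(x))$ is a homeomorphism of $D$ onto a closed set. By (b) again, $|k|\le c(1+|x|^2+d^{-2})^c$ for some positive integer $c$.
\end{proof}

\subsection{Pasting}
\begin{Lemma}\label{paste}
Let $D$ be locally closed, and covered by finitely many definable sets $Y_i$ that are closed in $D$. If $f|_{Y_i}\in U(Y_i)$ for each $i$, then $f\in U(D)$. The same holds for $U^+$.
\end{Lemma}

\begin{proof}
The function $f$ is continuous and definable. Extend $f|_{Y_i}$ to $t_i\in U(D)$ by Lemma~\ref{normal}. Lemma~\ref{loj} gives $|f-t_i|\le m_i$, where $m_i=(q_id_{Y_i})^{1/N_i}\in U(D)$. Then $t_i+m_i\ge f$ on $D$, with equality on $Y_i$. Therefore $f=\min_i(t_i+m_i)$.
\end{proof}

In particular, a continuous function on $D$ that is polynomial over $\Q$ on each of finitely many definable pieces belongs to $U(D)$. The difficulty in general is that a piece may use a denominator that vanishes on its boundary.

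\subsection{Continuous constructions}
\begin{Theorem}\label{continuous}
If $D$ is locally closed, then $U^+(D)$ consists exactly of the continuous piecewise constructible functions on $D$.
\end{Theorem}

\begin{proof}
Members of $U^+(D)$ are continuous. They are piecewise constructible, as we see by splitting $D$ according to which second arguments of $\Fr$ vanish.

We prove the converse by induction on $\dim D$, starting from the empty set. Let $f$ be continuous and piecewise constructible. Let $S$ be a nonempty piece and put $Z=\bar S\cap D$. By Lemma~\ref{paste} it suffices to show $f|_Z\in U^+(Z)$.

Let $Y$ be the closure of $Z\setminus S$ in $Z$. It is locally closed and $\dim Y<\dim D$. By induction and Lemma~\ref{normal}, some $t\in U^+(Z)$ agrees with $f$ on $Y$. Put $g=f-t$. Write $f=u/v$ on $S$ as in Lemma~\ref{normal}. By continuity $vf=u$ on $Z$, so $vg\in U^+(Z)$. The zeros of $v$ in $Z$ lie in $Y$, where $g=0$.

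These two properties of $g$ pass to $\max(g,0)$ and $\max(-g,0)$, so we may assume $g\ge0$. By Lemma~\ref{loj}, $g\le e$ for some $e=(qv)^{1/N}\in U(Z)$. Then $ge^N=qvg$ belongs to $U^+(Z)$. For $k\ge1$ we have $0\le ge^k\le e^{k+1}$ and
\[ ge^{k-1}=\sqrt{e^{k-1}\,\Fr(ge^k,\,e^{k+1})}. \]
This holds also where $e=0$, since there both sides vanish. Taking $k=N,N-1,\dots,1$ in turn gives $g\in U^+(Z)$.
\end{proof}

\section{Uniform constructions}

Without $\Fr$, we must find out which denominators can be avoided.

\subsection{Root closures}
Let $A\supseteq\Q$ be a subring of a field $L$. Call $A$ \emph{root closed in $L$} if $b\in L$ and $b^2\in A$ imply $b\in A$. The \emph{root closure} of $A$ in $L$ is the least root closed ring containing $A$. Any finitely many of its elements lie in a ring $A[b_1,\dots,b_r]\subseteq L$ with $b_i^2\in A[b_1,\dots,b_{i-1}]$. In particular they are integral over $A$.

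\begin{Lemma}\label{quad}
Let $C\supseteq\Q$ be root closed in $L$, and let $M=L(\sqrt\delta)$ be a quadratic extension. The root closure of $C$ in $M$ is $C\oplus N$, where $N=\{b\in L\sqrt\delta: b^2\in C\}$. If $C$ is integrally closed in $L$, then $C\oplus N$ is integrally closed in $M$.
\end{Lemma}

\begin{proof}
If $b,b'\in N$, then $bb'\in L$ and $(bb')^2\in C$, so $bb'\in C$. Hence $(b+b')^2\in C$. It follows that $C\oplus N$ is a ring, and it is contained in the root closure.

Let $a\in L$ and $b\in L\sqrt\delta$, with $(a+b)^2\in C\oplus N$. Then $a^2+b^2\in C$ and $4a^2b^2\in C$. So $(a^2-b^2)^2\in C$, whence $a^2-b^2\in C$. Thus $a^2,b^2\in C$, which gives $a\in C$ and $b\in N$.

Finally, if $a+b$ is integral over $C$, so is its conjugate $a-b$. Then so are $a$ and $b^2$, which lie in $L$.
\end{proof}

\subsection{A criterion for arbitrary domains}
Let $f$ be a definable function on $D$. A \emph{cell for $f$} is a nonempty definable connected analytic submanifold $S\subseteq D$ on which $f$ is analytic. The analytic functions on $S$ form a domain. Inside its field of fractions, define:
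\begin{itemize}
\item $A_S$, the ring of restrictions of members of $\Q[x]$;
\item $L_S$, the field generated by $A_S$ and $f$;
\item $C_S$, the root closure of $A_S$ in $L_S$;
\item $J_S=\{w\in C_S: wf\in C_S\}$, the ideal of denominators of $f$.
\end{itemize}
Since $f$ is definable, $L_S$ is finite over the fraction field of $A_S$. The integral closure of $A_S$ in $L_S$ is a finite $A_S$-module, and hence so is $C_S$. Choose a nonzero $p\in A_S$ with $pC_S\subseteq A_S[f]$. On the dense open subset $S^0=\{p\ne0\}$ of $S$, all members of $C_S$ are definable analytic functions. They are bounded on bounded sets, being integral over $A_S$.

Choose generators $w_1,\dots,w_r$ of $J_S$, and put $h_S=\sum w_j^2$. A point $a\in\bar S$ is a \emph{pole of $f$ along $S$} if $h_S$ tends to $0$ along some sequence in $S^0$ converging to $a$. The next theorem holds for any of these choices.

\begin{Theorem}\label{criterion}
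Let $f$ be a definable function on any definable set $D$. Let $\mathcal S$ be a finite family of cells for $f$ whose union is dense in $D$. Then $f\in U(D)$ if and only if $f$ is locally uniformly continuous and no point of $D$ is a pole of $f$ along a member of $\mathcal S$.
\end{Theorem}

\begin{proof}
Suppose $f\in U(D)$, and write $f=u/v$ as in Lemma~\ref{normal}. Then $f$ extends continuously to an open set, so it is locally uniformly continuous.

Fix $S\in\mathcal S$. By (c) there are finitely many cells $S'$, open in $S$ and with dense union, on which all subexpressions of $u$ and $v$ are analytic and of constant sign. Fix one. By restriction, $L_S$ is a field of quotients of real analytic functions on $S'$. Adjoin to it the square roots occurring in $u$ and $v$. This gives a tower of quadratic extensions $L_S=M_0\subset\dots\subset M_k$. Let $C_i$ be the root closure of $C_S$ in $M_i$, and put $J_i=\{w\in C_i:wf\in C_i\}$. Then $u,v\in C_k$, so $v\in J_k$.

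Let $w\in J_i$ with $i\geq 1$. By Lemma~\ref{quad}, $w=a+b$ with $a\in C_{i-1}$ and $b\in N$. Since $f\in M_{i-1}$, the corresponding decomposition of $wf$ is $af+bf$. Hence $af\in C_{i-1}$ and $bf\in N$. Therefore
\[ w'=2(a^2+b^2)\in J_{i-1}, \]
and $w'\ge w^2$ on a dense open subset of $S'$. Descending the tower from $v$, we obtain $w\in J_S$ with $w\ge v^{2^k}$ on such a subset. Write $w=\sum c_jw_j$ with $c_j\in C_S$. By Cauchy--Schwarz and continuity,
\[ v^{2^{k+1}}\le\Big(\sum c_j^2\Big)h_S\qquad\text{on }S^0\cap\overline{S'}. \]
Near a point of $D$, the $c_j$ are bounded and $v$ is bounded away from $0$. The finitely many sets $\overline{S'}$ cover $S$. So no point of $D$ is a pole along $S$.

Conversely, assume the two conditions. Let $D^*$ be the set of points of $\bar D$ having a neighborhood $V$ such that $f$ is uniformly continuous on $V\cap D$. This set is definable, open in $\bar D$, and contains $D$. The function $f$ extends continuously to it.

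For $S\in\mathcal S$, both $h_S$ and $h_Sf$ lie in $C_S$. So they lie in some ring $A_S[b_1,\dots,b_l]$ with $b_i^2\in A_S[b_1,\dots,b_{i-1}]$. Split $S^0$ into definable sets $S'$ according to the signs of the $b_i$. On each $S'$ we have $b_i=\pm\sqrt{|b_i^2|}$ with a fixed sign. So $h_S=v'$ and $h_Sf=u'$ on $S'$, for radical polynomials $u',v'$. As $D$ contains no pole, $v'$ has no zero on $\overline{S'}\cap D$.

Remove from $D^*$ all the closed sets $\overline{S'}\cap\{v'=0\}$. What remains is a locally closed set $D'\supseteq D$. It is covered by the sets $\overline{S'}\cap D'$, and on each of them $f=u'/v'$ by continuity. Lemma~\ref{paste} gives $f\in U(D')$.
\end{proof}

\subsection{Algebroid functions}
\begin{Definition}
A function $f$ on $D\subseteq\R^n$ is \emph{algebroid} if every $a\in D$ has a neighborhood $V$ in $\R^n$ such that $W(x,f(x))=0$ on $V\cap D$, for some monic polynomial $W(x,\cdot)$ whose coefficients are real analytic on $V$.
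\end{Definition}

\begin{Theorem}\label{algebroid}
Every member of $U(D)$ is algebroid. If $D$ is locally closed and contained in the closure of its interior, then $U(D)$ consists exactly of the continuous, algebroid, piecewise constructible functions on $D$.
\end{Theorem}

\begin{proof}
The germs at $a$ that are integral over the analytic germs form a ring. It contains the radical polynomials, since $(\sqrt{|g|})^4=g^2$. Let $v$ be a radical polynomial with $v(a)\ne0$, and let $W(x,v(x))=0$ near $a$ with $W$ monic. By Weierstrass preparation at $(a,v(a))$ and the continuity of $v$, we may assume $W(a,w)=(w-v(a))^k$. The constant term of $W$ is then a unit, so $1/v$ is integral too. The first claim now follows from Lemma~\ref{normal}.

Now let $D$ be as in the second claim, and let $f$ have the three properties. Since $D$ is locally compact, $f$ is locally uniformly continuous. By (c), we can choose finitely many cells $S$, open in $\R^n$ and with union dense in $D$, on each of which $f$ is a quotient of radical polynomials whose subexpressions are analytic and of constant sign. By Theorem~\ref{criterion} it suffices to exclude poles along such an $S$.

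Here $A_S=\Q[x]$ is integrally closed. The square roots in the expression for $f$ generate a field $M\supseteq L_S$, which is a tower of quadratic extensions both of $\Q(x)$ and of $L_S$. Apply Lemma~\ref{quad} to both towers. The root closure of $\Q[x]$ in $M$ is its integral closure in $M$, and it meets $L_S$ in $C_S$. Therefore $C_S$ is the integral closure of $\Q[x]$ in $L_S$.

Let $X$ be the space of complex points of $\operatorname{Spec}C_S$, with its finite projection $\pi:X\to\C^n$. It is a normal complex space, and its analytic local rings are faithfully flat over the corresponding local rings of $C_S$ \cite[Expos\'e XII]{sga}. We regard $f$ as a meromorphic function on $X$. Evaluation gives a continuous section $\sigma:S^0\to X$ of $\pi$.

Suppose $a\in D$ is a pole, so that $x_i\to a$ in $S^0$ and $h_S(x_i)\to0$. Members of $C_S$ are locally bounded, so we may assume $\sigma(x_i)$ converges to a point $\eta\in X$. Let $\p\subset C_S$ be the kernel of evaluation at $\eta$. Then $J_S\subseteq\p$.

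Take $W$ as in the definition of algebroid, at $a$. Let $\Omega$ be a connected open neighborhood of $\eta$ on which the coefficients of $W$, composed with $\pi$, are holomorphic. Being normal and connected, $\Omega$ is irreducible. For large $i$, $\sigma$ maps a real neighborhood of $x_i$ into $\Omega$, and $W(\pi,f)$ vanishes on the image. Outside the inverse image of a hypersurface of $\C^n$, the map $\pi$ is locally biholomorphic. So near some point of $\Omega$, in the coordinates $\pi$, the function $W(\pi,f)$ vanishes at all real points. By the identity theorem it vanishes on $\Omega$.

Thus $f$ is integral over the analytic local ring at $\eta$. By normality it belongs to that ring, and by faithful flatness it belongs to $(C_S)_\p$. This contradicts $J_S\subseteq\p$.
\end{proof}

\Remark Some restriction on $D$ is needed, which is why we also have Theorem~\ref{criterion}. Let $D$ be the closed surface $x_3=(x_1^2+x_2^2)\sqrt[3]{x_2}$, and let $f=\sqrt[3]{x_2}$. This function is continuous and algebroid. It is piecewise constructible, being $x_3/(x_1^2+x_2^2)$ away from the origin. On the cell $S$ where $x_2>0$, put $s=x_1$, $t=f$ and $\rho=s^2+t^6$. The ring $R=\Q[s,t^3]+\rho\,\Q[s,t]$ contains $A_S$. It is root closed in $\Q(s,t)$, because modulo $\rho$ the element $t$ has odd degree $3$ over the fraction field of $R/\rho\,\Q[s,t]$. So $J_S\subseteq\{w\in R:wt\in R\}=\rho\,\Q[s,t]$. Hence the origin is a pole and $f\notin U(D)$.

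\section{Metatheorems}

\subsection{Which things can be proved to exist}
\begin{Theorem}\label{main}
Let $P$ and $\phi$ be negative. The problem $P(x)\to\exists y\,\phi(x,y)$ is provable
\begin{itemize}
\item[\textup{(i)}] in $\IT$, if and only if it has a continuous algebroid solution with open domain;
\item[\textup{(ii)}] in $\IT^+$, if and only if it has a continuous solution with open domain;
\item[\textup{(iii)}] in $\IT^{\rm sk}$, if and only if it has a solution.
\end{itemize}
In \textup{(ii)}, ``open'' may be replaced by ``locally closed.'' In \textup{(i)} it may be replaced by ``locally closed and contained in the closure of its interior.''
\end{Theorem}

\begin{proof}
By Lemma~\ref{logic}, provability in $\IT$ or $\IT^+$ amounts to having a solution in $U(D)$ or $U^+(D)$. By Lemma~\ref{normal}, such a solution extends to an open domain. So (i), (ii) and the last two sentences follow from Theorems~\ref{algebroid} and~\ref{continuous}.

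Suppose the problem is provable in $\IT^{\rm sk}$. By \cite[Theorem 13.1]{tarski} there are Skolem terms $\tau$ such that $P(x)\to\phi(x,\tau(x))$ is provable. In each plane, interpret the Skolem symbols as in the proof of Lemma~\ref{logic} where their definedness conditions hold, and by the origin elsewhere. Then $\tau$ denotes a piecewise constructible map, which is a solution.

Conversely, in $\IT^{\rm sk}$ every step of a script can be carried out, legal or not, by applying a Skolem symbol. Follow the script for a term $t$ by the script for the abscissa. We obtain a Skolem term whose value is always a number, and is the value of $t$ whenever $t$ is defined. In particular we have a total reciprocal, and $s\cdot(1/s)$ is the characteristic function of $s\ne0$. Applied to $s+|s|$, it gives that of $s>0$. By quantifier elimination we obtain the characteristic function $\chi_S$ of every definable set.

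Now let a solution be given by terms $t_i$ on disjoint pieces $S_i$. The sum $\sum\chi_{S_i}t_i$ yields Skolem terms $\tau$ such that $P(x)\to\phi(x,\tau(x))$ holds in every classical model of $\IT^{\rm sk}$. This formula is negative, so it is provable by the double-negation interpretation \cite[Theorem 12.2]{tarski}.
\end{proof}

When the points sought are unique, there is only one function to examine.

\begin{Corollary}
Let $P$ and $\phi$ be quantifier-free, and let $P$ define a locally closed set $D$ in the real plane. Suppose it is classically provable that $P(x)$ implies the existence of a unique $y$ with $\phi(x,y)$. Let $f$ be the resulting map on $D$. Then $\IT^+$ proves the existence of $y$ if and only if $f$ is continuous. If $D$ is contained in the closure of its interior, then $\IT$ proves it if and only if $f$ is continuous and algebroid.
\end{Corollary}

\begin{proof}
By Herbrand's theorem $f$ is a solution, and every solution extends $f$.
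\end{proof}

\subsection{Euclid I.3 with null segments}
As in \cite{tarski}, let $pq\le ab$ abbreviate $\exists x\,(\T(a,x,b)\land ax=pq)$.

\begin{Corollary}\label{strict}
The axiom \textup{(I.3)} is not provable in $\IT$, although its solution is unique and continuous. Over $\IT$, it is equivalent to the stability of $\le$. Moreover, $\IT^{\rm sk}$ is not conservative over $\IT$; it proves a problem that even $\IT^+$ does not.
\end{Corollary}

\begin{proof}
In (I.3), put $a=p=(0,0)$, $b=(s,t)$, $q=(|s|,0)$ and $r=(\sqrt{s^2+t^2},0)$. The square of the abscissa of $x$ is
\[ \frac{s^4}{s^2+t^2}, \]
with value $0$ at the origin. If $\IT$ proved (I.3), this function would lie in $U(\R^2)$, and so would be algebroid. Its monic equation would persist for small complex $(s,t)$ with $s^2+t^2\ne0$, and would bound it there. But it is unbounded near $(\varepsilon,i\varepsilon)$ for every $\varepsilon\neq0$.

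By (\ref{neg}), the hypothesis of (I.3) implies $\neg\neg(pq\le ab)$. So the stability of $\le$ implies (I.3). Conversely, the stability of $\le$ is equivalent to a problem with a continuous solution on the closed set $|pq|\le|ab|$. So $\IT^+$ proves it.

Finally, $\IT^{\rm sk}$ proves $\exists x\,(a\ne b\to\T(a,b,x)\land bx=cd)$. This has no continuous solution, as we see by fixing $c\ne d$ and letting $a$ approach $b$ from opposite sides.
\end{proof}

\Remark This corrects two statements in the arXiv version of \cite{tarski}: the stability of $\le$, asserted in the proof of Lemma~10.6, and the conservativity of total Skolem functions, Lemma~7.4. We have used neither.

\section{Deciding whether cases can be avoided}

For a quantifier-free problem, the \emph{solution sets} are the sets $\{b:\R^2\models\phi(a,b)\}$, for $a$ satisfying $P$.

\subsection{Finitely many solutions}
\begin{Lemma}\label{compute}
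Given definitions of $f$ and of a cell $S$ for $f$, one can compute $C_S$ and $J_S$.
\end{Lemma}

\begin{proof}
We use the standard algorithms for normalization, associated primes and module quotients over finitely generated $\Q$-algebras \cite{gp}, and for factorization and Galois groups over their residue fields \cite{fj}. The ideal of the graph of $f|_S$ is found by decomposing a variety of the same dimension that contains the graph, and testing the components with Tarski's decision procedure. So we can present $A_S$, $L_S$, and the integral closure $B$ of $A_S$ in $L_S$.

Start with $C=A_S$, and keep adjoining elements $b\in B\setminus C$ with $b^2\in C$. Since $B$ is a noetherian $A_S$-module, the process ends, at $C_S$. Such an element can be found by search if there is one. So we need only decide whether there is one.

If there is, then after multiplying it by an element of $C$, we may assume that its annihilator in $B/C$ is a prime $\p$. This is one of the finitely many associated primes of $B/C$. For each of those, let
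\[ R=\{b\in B_\p:\p b\subseteq C_\p\}. \]
By lying over, $\p B_\p\cap C_\p=\p C_\p$. So $R$ is a ring with $\p C_\p$ as an ideal. The quotient $\Lambda=R/\p C_\p$ is a finite-dimensional algebra over $\kappa=C_\p/\p C_\p$. Clearing denominators, we see that the required $b$ exists exactly when, for some $\p$, an element of $\Lambda\setminus\kappa$ has its square in $\kappa$.

If $\Lambda$ is not a field, there is such an element: either a nonzero element of square zero, or $2\epsilon-1$ for a nontrivial idempotent $\epsilon$. If $\Lambda$ is a field, there is one exactly when $\Lambda/\kappa$ has a quadratic subextension. Both conditions are decidable. Finally, $J_S$ is a module quotient.
\end{proof}

\begin{Theorem}\label{decidable}
There is an algorithm that decides whether a quantifier-free problem with finite solution sets is provable in $\IT$.
\end{Theorem}

\begin{proof}
Let $D$ be the set defined by $P$. By Lemma~\ref{logic} and transfer, we must decide whether some map $f$ in $U(D)$ satisfies $\phi(a,f(a))$ for all $a\in D$. Cylindrical decomposition partitions $D$ into connected definable sets, over each of which the set defined by $\phi$ is a disjoint union of finitely many graphs of continuous definable maps. A continuous $f$ must follow one of these graphs over each set. This leaves finitely many candidates.

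Apply Theorem~\ref{criterion} to each coordinate of each candidate. By (c) and Lemma~\ref{compute}, its two conditions can be written down as first-order sentences about $\R$. These are decidable.
\end{proof}

\subsection{Curves of solutions}
It is well known that the word problem reduces to problems about extending continuous maps; see for example \cite{cadek}. To keep the solution sets one-dimensional, we combine this with Mihailova's device of a pair of homomorphisms of free groups \cite{mihailova}.

\begin{Theorem}\label{undecidable}
Provability in $\IT$ is undecidable for classically provable quantifier-free problems whose solution sets have dimension at most one. So is provability in $\IT^+$.
\end{Theorem}

\begin{proof}
By the Novikov--Boone theorem, some group $G=\langle a_1,\dots,a_k\mid r_1,\dots,r_l\rangle$ has unsolvable word problem. Let $\Phi_1$ be free on the $a_i$, and let $\Phi_0$ be free on the $a_i$ and new letters $c_j$. Define $g,h:\Phi_0\to\Phi_1$ to fix the $a_i$, with $g(c_j)=r_j$ and $h(c_j)=1$. Then $g(\ker h)$ is the normal closure of the $r_j$. So a word $u$ is trivial in $G$ exactly when some $w$ has $g(w)=u$ and $h(w)=1$.

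Realize $\Phi_0,\Phi_1$ as the fundamental groups of bouquets $\Gamma_0,\Gamma_1\subset\R^2$ of triangular loops with rational vertices, joined at the origin. Realize $g,h$ by rational piecewise linear surjections fixing the origin, and $u$ by a rational piecewise linear loop $\gamma_u:[0,1]\to\Gamma_1$. Put $\lambda(s)=\min(1,\max(s,0))$, and for $p\in\Gamma_0$ put
\[ j_s(p)=\big((1-\lambda(|s|))\,p,\ \lambda(s)\,g(p),\ \lambda(-s)\,h(p)\big)\in\R^6. \]
A \emph{section} is a map $y$ on the rectangle $Q=[0,1]\times[-2,2]$ such that $y(t,s)\in j_s(\Gamma_0)$, $y(t,2)=(0,\gamma_u(t),0)$, and $y=0$ on the other three sides. Taking $y=0$ for $s<2$ gives a piecewise constructible section.

Suppose $y=(y_1,y_2,y_3)$ is a continuous section. For $|s|<1$, the map $y_1/(1-|s|)$ is a continuous family of based loops in $\Gamma_0$. They represent a single $w\in\Phi_0$. For $s>0$, the map $y_2/\lambda(s)$ is a continuous family of based loops in $\Gamma_1$. It represents $g(w)$ when $s<1$ and $u$ when $s=2$. So $g(w)=u$. In the same way $h(w)=1$. Hence $u$ is trivial in $G$.

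Conversely, suppose such a $w$ exists, and represent it by a rational piecewise linear loop $p(t)$. For $|s|\le1$, put $y(t,s)=j_s(p(t))$. For $1\le s\le2$, let $y_1=y_3=0$, and let $y_2$ deform $g\circ p$ into $\gamma_u$ as follows. Lift both loops to the universal covering tree, with edges of length $1$, and move at constant speed along the geodesic between corresponding points. For $-2\le s\le-1$, let $y_1=y_2=0$, and let $y_3$ deform $h\circ p$ into the constant loop in the same way. The lifts lie in a finite subtree. So this section is continuous, and polynomial over $\Q$ on each of finitely many definable pieces. By Lemma~\ref{paste} it lies in $U(Q)$.

It remains to express this in geometry. Let $\theta_u(x,y)$ say that $y$ is an allowed value of a section at the point of $Q$ nearest to $x\in\R^2$. The coordinates of that point are radical polynomials in $x$. By quantifier elimination, $\theta_u$ is a Boolean combination of conditions $p_i(x,y)>0$, with $p_i$ rational polynomials.

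The given points of our problem are three non-collinear points and a point $x$. The points sought are three points $y$, together with all points introduced by the scripts that construct a frame and compute the numbers $p_i(x,y)$. The formula $\phi$ lists the conclusions of the steps of those scripts, and states the Boolean combination without $\lor$, writing $s>0$ as $\B(-1,0,s)$. The frame is determined by the given points, and each later step has finitely many possible witnesses. So the solution sets have dimension at most one.

The problem is classically provable, since there is a piecewise constructible section. If $u$ is trivial in $G$, there is a section in $U(Q)$, and Lemma~\ref{arith} proves the problem in $\IT$. If it is provable in $\IT^+$, it has a continuous solution. Fixing the three non-collinear points then gives a continuous section, so $u$ is trivial in $G$.
\end{proof}

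\section{Conclusion}

We have found necessary and sufficient conditions for a classical existence theorem, with negative hypothesis and conclusion, to be provable in intuitionistic Tarski geometry. There are two obstacles to making a construction by cases uniform. One is discontinuity. The other is algebraic, and on open domains it is the failure to be algebroid. The second obstacle disappears when Euclid~I.3 is assumed for null segments, and no weaker addition would do, since that proposition itself has a continuous solution.

For $\IT$ itself, the existence of a uniform construction can be decided when the solution sets are finite, and cannot be decided when they may be curves. Our arguments use both the parallel axiom and line-circle continuity, and we have not determined the corresponding criteria when either is dropped.

\begin{thebibliography}{99}
\bibitem{bpr} S. Basu, R. Pollack and M.-F. Roy, \emph{Algorithms in Real Algebraic Geometry}, 2nd ed., Springer, 2006.
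\bibitem{kobe} M. Beeson, Constructive geometry, in \emph{Proceedings of the 10th Asian Logic Conference} (Kobe, 2008), World Scientific, 19--84.
\bibitem{tarski} M. Beeson, A constructive version of Tarski's geometry, \emph{Ann. Pure Appl. Logic} 166 (2015), 1199--1273; arXiv:1407.4399.
\bibitem{bsl} M. Beeson, Constructive geometry and the parallel postulate, \emph{Bull. Symbolic Logic} 22 (2016), 1--104.
\bibitem{bcr} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.
\bibitem{burgess} J. P. Burgess, Construction theorems and constructive proofs in geometry, \emph{Journal for the Philosophy of Mathematics} 1 (2024).
\bibitem{cadek} M. \v Cadek, M. Kr\v c\'al, J. Matou\v sek, L. Vok\v r\'\i nek and U. Wagner, Extendability of continuous maps is undecidable, \emph{Discrete Comput. Geom.} 51 (2014), 24--66.
\bibitem{fj} M. Fried and M. Jarden, \emph{Field Arithmetic}, 3rd ed., Springer, 2008, Chapter 19.
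\bibitem{glm} L. Gonz\'alez-Vega, H. Lombardi and L. Mah\'e, Virtual roots of real polynomials, \emph{J. Pure Appl. Algebra} 124 (1998), 147--166; arXiv:1712.01952.
\bibitem{gp} G.-M. Greuel and G. Pfister, \emph{A Singular Introduction to Commutative Algebra}, 2nd ed., Springer, 2008.
\bibitem{sga} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental} (SGA 1), Lecture Notes in Math. 224, Springer, 1971.
\bibitem{llr} Z. Lai, L.-H. Lim and J. Ren, Pierce--Birkhoff conjecture is false, arXiv:2609.10420 (2026).
\bibitem{lm} H. Lombardi and A. Mahboubi, Geometric theories for real number algebra without sign test or dependent choice axiom, arXiv:2408.10290 (2024).
\bibitem{mihailova} K. A. Mihailova, The occurrence problem for direct products of groups, \emph{Dokl. Akad. Nauk SSSR} 119 (1958), 1103--1105.
\bibitem{pd} A. Prestel and C. N. Delzell, \emph{Positive Polynomials}, Springer, 2001.
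\bibitem{sst} W. Schwabh\"auser, W. Szmielew and A. Tarski, \emph{Metamathematische Methoden in der Geometrie}, Springer, 1983.
\bibitem{smorynski} C. Smory\'nski, Applications of Kripke models, in A. S. Troelstra (ed.), \emph{Metamathematical Investigation of Intuitionistic Arithmetic and Analysis}, Lecture Notes in Math. 344, Springer, 1973, 324--391.
\end{thebibliography}

\end{document}
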